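\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sico}{\mathrm{sc}}
\newcommand{\ssu}{\mathrm{ssu}}
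\newcommand{\tor}{\mathrm{tor}}
\newcommand{\un}{\mathrm{u}}
\numberwithin{equation}{section}

\title{Descent obstructions for homogeneous spaces with arbitrary stabilizers over geometric global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\C((x,y))$ or the function field of a curve over $\C((t))$. We prove that descent is the only obstruction to the local-global principle and to weak approximation for all homogeneous spaces of connected linear $K$-groups, with no assumption on the stabilizers. For the existence of rational points, a single torsor under an extension of a finite group by a split torus is enough. We show that, over every such field, torsors under connected groups are not enough, and we determine which non-linear groups can be allowed when all completions of $K$ are used. The method also applies over function fields of curves over arbitrary fields of characteristic $0$, where it covers all homogeneous spaces of $\SL_n$.
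\end{abstract}

\section{Introduction}

Let $Z$ be a homogeneous space of a connected linear group over a number field. If the geometric stabilizers are connected, then the Brauer-Manin obstruction decides whether $Z$ has a rational point, by theorems of Sansuc and Borovoi (cf.~\cite{Sa}, \cite{Bo96}). Their method is one of abelianization, and it does not reach finite non-abelian stabilizers.

The same questions have been studied for the following fields $K$, each of which comes with a Dedekind scheme $X$:
\begin{itemize}
\item[(a)] $K$ is the function field of a smooth projective $\C((t))$-curve $X$;
\item[(b)] $K$ is the function field of the punctured spectrum $X$ of an excellent henselian normal local domain of dimension $2$, whose residue field is algebraically closed of characteristic $0$. Finite extensions of $\C((x,y))$ are examples.
\end{itemize}
Adelic points are taken with respect to the set $X^{(1)}$ of closed points of $X$. Colliot-Th\'el\`ene/Harari (cf.~\cite{CTH}) and Izquierdo (cf.~\cite{Iz}) proved the analogue of Sansuc's theorem. Izquierdo and Lucchini Arteche showed in \cite{ILA} that the analogue of Borovoi's theorem is false, and they found two substitutes. Namely, a homogeneous space with connected stabilizers and with points in all completions has a rational point if there is no Brauer-Manin obstruction on a certain torsor under a quasi-trivial torus, or if there is no descent obstruction with respect to tori (\cite[Thms.~1.2 and 1.3]{ILA}). Zhang obtained a version for weak approximation (cf.~\cite{Zh}), and Gambardella and Linh recently removed the need for completions at places outside $X^{(1)}$ (cf.~\cite[Thms.~A and B]{GL}). All these results require the stabilizer to be an extension of an \emph{abelian} group by a connected group without characters.\\

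In this article we drop that requirement.

\begin{thm}[Consequence of Corollary \ref{cor main}]\label{mt1}
Let $K$ be a field of type (a) or (b) and let $Z$ be any homogeneous space of a connected linear $K$-group. There exists a torsor $W\to Z$, under an extension of a finite $K$-group by a split torus, for which the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ has a rational point;
\item[(ii)] some twist of $W$ has an adelic point.
\end{itemize}
Moreover, $Z(K)$ is dense in the descent set $Z(\A_K)^\desc$ for the product topology.
\end{thm}

The torsor is constructed without knowing whether $Z$ has points, and no place outside $X^{(1)}$ is involved. However, we do not bound the number of twists in (ii). Also, the structure group is disconnected even for connected stabilizers, in which case \cite{ILA} and \cite{GL} only need tori. For general stabilizers, disconnected groups cannot be avoided:

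\begin{thm}[Consequence of Theorem \ref{thm counter}]\label{mt2}
Over every field $K$ of type (a) or (b), there is a homogeneous space $Z$ of some $\SL_n$, with finite stabilizers, that has adelic points and points in all completions but no rational point, and such that:
\begin{itemize}
\item[(i)] $\br(Z)=\br(K)$, and all torsors over $Z$ under quasi-trivial tori are trivial;
\item[(ii)] every adelic point of $Z$ survives every torsor under a connected linear group.
\end{itemize}
\end{thm}

Thus the obstructions of \cite{ILA} and \cite{GL} are insufficient for arbitrary stabilizers. Finite groups alone are insufficient too, since the example in \cite[Thm.~4.1]{ILA} is geometrically simply connected. Over number fields, counter-examples to the Hasse principle with perfect finite stabilizers appear in \cite{LW}, but Colliot-Th\'el\`ene's conjecture predicts that none has a constant Brauer group.

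The closest precedent for Theorem \ref{mt1} is a theorem of Harari and Stix: over a number field, an adelic point that survives all finite torsors yields a section of the fundamental exact sequence (cf.~\cite[Thm.~2.1]{HSt}). Their proof rests on Chebotarev's theorem. Here, by contrast, a non-trivial extension may be totally split at every place. We replace Chebotarev's theorem by a fixed point argument (Proposition \ref{prop fixed}), which needs so little arithmetic that the base field can be arbitrary.

\begin{thm}[Consequence of Theorem \ref{thm main}]\label{mt3}
Let $K$ be as in (a) or (b), but with $\C((t))$, respectively the residue field, replaced by any field of characteristic $0$. Let $G$ be a connected linear $K$-group. Assume that torsors under the simply connected cover of its semisimple part satisfy the local-global principle with respect to $X^{(1)}$ (for instance, $G$ is $\SL_n$ or a torus). Then, for every homogeneous space $Z$ of $G$,
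\[Z(\A_K)^\desc\neq\emptyset\ \Rightarrow\ Z(K)\neq\emptyset.\]
\end{thm}

This applies over $\Q(t)$, $\C(x,y)$ and function fields of $p$-adic curves (see \cite{Li} for earlier work over the latter). The assumption on $G$ always holds in cases (a) and (b). We do not know whether it can be removed in general.

It remains to ask whether the linearity of the group is needed in Theorem \ref{mt1}. It is, and one gets an exact criterion by using all completions.

\begin{thm}[Consequence of Theorems \ref{thm main} and \ref{thm ab} and Example \ref{ex ab}]\label{mt4}
Let $K$ be a field of type (a) or (b). Let $G$ be a connected algebraic $K$-group and $A$ its largest quotient that is an abelian variety. Let $\Sha^1_\tot(K,A)$ be the Tate-Shafarevich group with respect to all discrete valuations. The following are equivalent:
\begin{itemize}
\item[(i)] the $\ell$-primary part of $\Sha^1_\tot(K,A)$ is finite for every prime $\ell$;
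\item[(ii)] every homogeneous space of $G$ without rational points carries a torsor under a linear group, none of whose twists has points in all completions of $K$.
\end{itemize}
Over every such $K$, there is a torsor $Z$ under an abelian variety with points in all completions, such that $Z(\A_K)^\desc\neq\emptyset$ and $Z(K)=\emptyset$.
\end{thm}

The arithmetic input of the fixed point argument is a result on totally split extensions, which we prove in Appendix \ref{sec appendix}.

\section{Notations and preliminaries}\label{sec prelim}

\paragraph*{Fields}
Let $k$ be a field of characteristic $0$. We consider two types of fields $K$.
\begin{itemize}
\item[(a$'$)] $K$ is the function field of a smooth projective geometrically integral $k$-curve $X$.
\item[(b$'$)] $K$ is the fraction field of an excellent henselian normal local domain $R$ of dimension $2$ with residue field $k$, and $X$ is the punctured spectrum of $R$. We fix a coefficient field $k\subset R$.
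\end{itemize}
As in \cite{ILA}, type (a) means type (a$'$) where $k$ is the fraction field of a henselian discrete valuation ring $R$ with algebraically closed residue field $\kappa$ of characteristic $0$. Type (b) means type (b$'$) where $k=\kappa$ is algebraically closed. In these two cases we may assume $\kappa\subset R$, and we choose a regular projective $R$-model $\mathcal X$ of $K$ in which the special fiber $\mathcal X\smallsetminus X$ is a strict normal crossings divisor. A finite extension $L/K$ has the same type as $K$, over a finite extension of $k$, and we write $X_L$ for its Dedekind scheme.

Set $\Gamma:=\gal(\bar K/K)$. Let $\Omega_K$ be the set of all places (discrete valuations of rank $1$) of $K$. For $v\in\Omega_K$, we write $K_v$ for the completion and fix a decomposition group $\Gamma_v\subset\Gamma$. The letter $\Omega$ denotes any set with $X^{(1)}\subset\Omega\subset\Omega_K$.

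\paragraph*{Local-global principle and descent obstruction}
For a $K$-variety $Z$, set $Z(K_\Omega):=\prod_{v\in\Omega}Z(K_v)$, and let $Z(\A_K)$ be the restricted product over $X^{(1)}$. Given a torsor $f:W\to Z$ under a linear $K$-group $F$, with twists $f^\sigma:W^\sigma\to Z$, set
\[Z(K_\Omega)^f:=\bigcup_{[\sigma]\in H^1(K,F)}f^\sigma(W^\sigma(K_\Omega)),\qquad Z(K_\Omega)^\desc:=\bigcap_{F,f}Z(K_\Omega)^f.\]
The points of $Z(K_\Omega)^f$ are said to \emph{survive} $f$. They are the families $(P_v)$ whose fibers $[W_{P_v}]\in H^1(K_v,F)$ come from one class in $H^1(K,F)$ (cf.~\cite[\S5.3]{Sk}). The sets $Z(\A_K)^f$ and $Z(\A_K)^\desc$ are defined by the same formulas. For $\Omega=X^{(1)}$ we have
\[Z(K)\subset Z(\A_K)^f\subset Z(K_\Omega)^f.\]

\paragraph*{Tate-Shafarevich sets}
We write $\Sha^i_\Omega(K,-)$ for the set of classes in $H^i(K,-)$ that are trivial over $K_v$ for all $v\in\Omega$. We abbreviate it to $\Sha^i$ if $\Omega=X^{(1)}$ and to $\Sha^i_\tot$ if $\Omega=\Omega_K$.

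\paragraph*{Algebraic groups and homogeneous spaces}
For a linear group $F$, we denote by $F^\circ$ its neutral component, by $F^\un$ the unipotent radical of $F^\circ$, by $F^\tor$ the largest toric quotient of $F^\circ$, and by $F^\ssu$ the kernel of $F^\circ\to F^\tor$. The simply connected cover of $F^\ssu/F^\un$ is $F^\sico$. For a connected algebraic group $G$, we denote by $G_\aff$ its largest connected linear subgroup and set $G^\sico:=(G_\aff)^\sico$.

We use the standard dictionary between homogeneous spaces and group extensions (cf.~\cite{Bo93}, \cite{FSS}, \cite{HSk}). For an algebraic $K$-group $F$, set $F^\natural:=F(\bar K)\rtimes\Gamma$, with $F(\bar K)$ discrete. \emph{Sections} of a group over $\Gamma$ are always continuous homomorphisms. Thus $H^1(K,F)$ is the set of sections of $F^\natural$ up to $F(\bar K)$-conjugacy.

Let $Z$ be a left homogeneous space of a connected algebraic $K$-group $G$. Fix $z\in Z(\bar K)$, and assume that its stabilizer $\bar H$ is linear. The stabilizer $\E$ of $z$ in $G^\natural$ is an extension
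\[1\to\bar H(\bar K)\to\E\to\Gamma\to1,\]
which represents the Springer class of $Z$ and contains an open subgroup of $\Gamma$. A point $P=gz\in Z(K)$ gives the section $\gamma\mapsto g^{-1}\gamma g$ of $\E$. A section arises in this way if and only if its class in $H^1(K,G)$ is trivial.

In the same way, a point $P_v\in Z(K_v)$ gives a section $s_v:\Gamma_v\to\E$, whose $\bar H(\bar K)$-conjugacy class determines, and only depends on, the orbit $G(K_v)P_v$. Here one uses that the orbits are open, and that the points of a smooth variety over the henselization $\bar K^{\Gamma_v}$ are dense in its $K_v$-points.

Let $F$ be a linear $K$-group. A \emph{morphism} $\varphi:\E\to F^\natural$ is a continuous homomorphism over $\Gamma$ that is algebraic on $\bar H$. It defines an $F$-torsor $f_\varphi:W\to Z$ by Galois descent: $\bar W$ is the quotient of $\bar G\times\bar F$ by the action $h(g,u)=(gh^{-1},\varphi(h)u)$ of $\bar H$, and $\gamma\in\Gamma$ sends $[g,u]$ to $[\gamma ge^{-1},\varphi(e)u\gamma^{-1}]$, where $e\in\E$ is any lift of $\gamma$. Taking $e=s_v(\gamma)$, we see that the fiber over $P_v$ has class $\varphi\circ s_v$. Hence:
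\begin{equation}\label{eq survive}
\begin{gathered}
(P_v)\text{ survives }f_\varphi\text{ if and only if }F^\natural\text{ has a section }\sigma\\
\text{such that }\sigma|_{\Gamma_v}\text{ is }F(\bar K)\text{-conjugate to }\varphi\circ s_v\text{ for all }v\in\Omega.
\end{gathered}
\end{equation}

The extensions of $\Gamma$ by the $\bar K$-points of an algebraic group that occur below all define classes in non-abelian $H^2$, and such an extension splits exactly when its class is neutral. This is always the case for a unipotent kernel (cf.~\cite[Cor.~4.2]{Bo93}). For fields of type (a) and (b) we also need the following known facts.

\begin{pro}\label{prop facts}
Let $K$ be a field of type (a) or (b).
\begin{itemize}
\item[(i)] Every $v\in\Omega_K$ is trivial on $\kappa$, has a center on $\mathcal X$, and has a residue field of cohomological dimension at most $1$.
\item[(ii)] Semisimple simply connected groups over $K$ or over $K_v$ have trivial $H^1$. Over $K$, they satisfy weak approximation with respect to $X^{(1)}$.
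\item[(iii)] An extension of $\Gamma$ by $\bar H(\bar K)$ splits if $\bar H=\bar H^\ssu$.
\item[(iv)] We have $\Sha^2_\tot(K,\mathbb G_{\mathrm m})=0$.
\end{itemize}
\end{pro}

\begin{proof}
The group $R^\times$ is divisible and generates $R$ additively, so $v$ vanishes on $R^\times$ and has a center on $\mathcal X$. If this center is in $X$, the residue field is henselian and discretely valued with residue field $\kappa$. Otherwise it has transcendence degree at most $1$ over $\kappa$, by Abhyankar's inequality. This gives (i). For (ii), see \cite[Prop.~2.3]{ILA}, \cite{BT}, \cite[Thm.~4.7]{CTGP} and \cite[\S10.1]{CTH}. Assertion (iii) is \cite[Lem.~2.4]{ILA}, and (iv) is in \cite[Rem.~2.3]{CTPS}.
\end{proof}

\section{An obstruction using torsors under disconnected groups}\label{sec torsor}

In this section, $K$ is a field of type (a$'$) or (b$'$), and $Z$, $\bar H$ and $\E$ are as in Section \ref{sec prelim}. We construct a torsor over $Z$ that detects whether $\E$ splits.

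We start by embedding $\E$, up to a harmless kernel, with finite index in a split extension. The proof combines two classical devices: the use of a pinning, as in \cite[\S3]{Bo93}, and the Kaloujnine-Krasner embedding into a wreath product.

\begin{pro}\label{prop embed}
Let $\bar H_0$ be $\bar H^\un$ or $\bar H^\ssu$, and let $C$ be the split $K$-form of the reductive group $\bar H^\circ/\bar H_0$. There exist a linear $K$-group $F_1$ with $F_1^\circ=C$ and a morphism $\varphi_1:\E\to F_1^\natural$ that identifies $\E/\bar H_0(\bar K)$ with an open subgroup of finite index containing $C(\bar K)$. If $K$ contains all roots of unity, one can arrange that $\varphi_1(\bar H(\bar K))$ is normal in $F_1^\natural$.
\end{pro}

\begin{proof}
\emph{Step 1: Finding a profinite subgroup.} Set $\E':=\E/\bar H_0(\bar K)$, identify $\bar H^\circ/\bar H_0$ with $C_{\bar K}$, and fix a pinning of $C$ over $K$. An element $e\in\E'$, with image $\gamma_e\in\Gamma$, acts on $C(\bar K)$ by conjugation as $a(e)\circ\gamma_e$, where $a(e)$ is an automorphism of $C_{\bar K}$. We have $a(e)=1$ on a sufficiently small open subgroup of $\Gamma$ contained in $\E'$.

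The automorphisms that preserve the pinning are defined over $K$ and form a complement to the inner ones. Hence the elements $e$ for which $a(e)$ preserves the pinning form an open subgroup of $\E'$, which is an extension of the profinite group $\E'/C(\bar K)$ by $C_0(\bar K)$, where $C_0$ is the center of $C$. On this subgroup, $a$ is a continuous homomorphism with finite image $D$.

The quotient of $C_0(\bar K)$ by its torsion is uniquely divisible. So the class of this extension comes from $H^2(\E'/C(\bar K),\mu)$, where $\mu:=C_0[n]$ for some $n\geq1$. We obtain a profinite open subgroup $E\subset\E'$ such that
\[\E'=C(\bar K)E,\qquad C(\bar K)\cap E=\mu,\qquad a(E)=D.\]
The kernel $\Delta$ of $E\to\Gamma$ is finite. Choose a finite quotient $Y$ of $E$ into which $\Delta$ injects and through which $a$ factors.\\

\emph{Step 2: Embedding $E$.} We claim that there exist:
\begin{itemize}
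\item a finite $K$-group $F_2$ containing $\mu$ as a normal $K$-subgroup;
\item a homomorphism $F_2/\mu\to D$ that induces the conjugation action of $F_2$ on $\mu$;
\item a continuous injective homomorphism $\psi:E\to F_2^\natural$ over $D\times\Gamma$ that is the identity on $\mu$.
\end{itemize}
If $K$ contains all roots of unity, then $\mu$ is constant. We take the constant group $F_2:=Y$ and the natural map $E\to Y\times\Gamma$. Note that $\psi(\Delta)$ is then normal in $F_2^\natural$.

In general, identify $Y$ with $\mu\times I$ as a left $\mu$-set. Its $\mu$-equivariant permutations form the group $\mu^I\rtimes\sym(I)$. Set $F_2:=(\mu^I\rtimes\sym(I))\rtimes D$, with $\mu$ embedded diagonally. Letting $D\times\Gamma$ act on the first factor of $\mu\times I$, we get an action of $F_2^\natural$ on $Y$. Left multiplication by $e\in E$ is semilinear with respect to the automorphism $a(e)\gamma_e$ of $\mu$. It is therefore induced by a unique element $\psi(e)\in F_2^\natural$ above $(a(e),\gamma_e)$. This defines a continuous homomorphism, which is injective because $\Delta$ acts faithfully on $Y$.\\

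\emph{Step 3: Defining $F_1$.} Let $F_2$ act on $C$ through $D$, and let $F_1$ be the quotient of $C\rtimes F_2$ by the antidiagonal copy of $\mu$. The formula $\varphi_1(ce):=c\psi(e)$, for $c\in C(\bar K)$ and $e\in E$, defines an injective homomorphism $\E'\to F_1^\natural$. It is a translation on each component of $\bar H/\bar H_0$, hence algebraic. Since $\psi(E)$ is compact and surjects onto $\Gamma$, it is open and of finite index in $F_2^\natural$. This gives the first assertion. The second follows from $\varphi_1(\bar H(\bar K))=C(\bar K)\psi(\Delta)$.
\end{proof}

Let $T:=F_1^\natural/\varphi_1(\E)$, a finite set with base point $t_0$, on which $F_1(\bar K)$ acts transitively and $C(\bar K)$ acts trivially. A section of $F_1^\natural$ can be conjugated into $\varphi_1(\E)$ if and only if it fixes a point of $T$. Descent along $f_{\varphi_1}$ only provides a section that has a fixed point locally everywhere. To obtain a global fixed point, we enlarge $F_1$.

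\begin{pro}\label{prop fixed}
Let $\Gamma_0$ be an open normal subgroup of $\Gamma$. There exist a $K$-group $F=M\rtimes F_1$, with $M$ finite, and a morphism $\varphi:\E\to F^\natural$ lifting $\varphi_1$, with the following property. Let $\sigma$ be a section of $F^\natural$ such that:
\begin{itemize}
\item[(i)] $\sigma(\Gamma_0)$ acts trivially on $T$;
\item[(ii)] for each $v\in X^{(1)}$, the group $\sigma(\Gamma_v)$ lies in an $F(\bar K)$-conjugate of $\varphi(\E)$.
\end{itemize}
Then $\sigma(\Gamma)$ fixes a point of $T$.
\end{pro}

\begin{proof}
Fix $v_0\in X^{(1)}$ and let $L_0$ be the fixed field of $\Gamma_0$. Choose finite Galois extensions $L_2\supset L_1\supset L_0$ of $K$, with absolute Galois groups $\Gamma_2\subset\Gamma_1\subset\Gamma_0$, such that:
\begin{itemize}
\item[(1)] the group $(\Gamma_{v_0}\cap\Gamma_0)/(\Gamma_{v_0}\cap\Gamma_1)$ has even order;
\item[(2)] the corestriction $\Sha^1(L_2,\F_2)\to\Sha^1(L_1,\F_2)$ is zero.
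\end{itemize}
For (1), let $L_1$ contain a square root of a uniformizer of $L_0$ at a place above $v_0$. For (2), apply Theorem \ref{thm split}(ii).

For $i=1,2$, let $N_i:=\F_2[T\times\Gamma/\Gamma_i]$, with the diagonal action of $F_1^\natural$. The projections induce equivariant maps
\[N_2\to N_1\to\F_2[T].\]
Let $M$ be the kernel of the composite. It is a finite $K$-group with an action of $F_1$, and $F:=M\rtimes F_1$ satisfies $F^\natural=M\rtimes F_1^\natural$. This group acts on $N_2$ by affine transformations:
\[(m,g)*u:=m+gu.\]
The action descends to an affine action on $N_1$, and to the permutation action on $\F_2[T]$. Let $u_0:=[t_0,1]\in N_2$. Since $\varphi_1(e)$ fixes $t_0$, it has a unique lift that fixes $u_0$, namely
\[\varphi(e):=(u_0-\varphi_1(e)u_0,\ \varphi_1(e)).\]
This defines the morphism $\varphi$.

Now take $\sigma$ as in the statement, and let $\Gamma$ act through $\sigma$. Its affine action on $N_i$ consists of a linear action and a cocycle. The class $\xi_i\in H^1(K,N_i)$ of this cocycle vanishes if and only if there is a fixed point. By (ii), each $\Gamma_v$ fixes a point $u_v\in F(\bar K)*u_0$. Hence $\xi_2\in\Sha^1(K,N_2)$. Note that the image of $u_v$ in $\F_2[T]$ is a basis element $[t_v]$.

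By (i), the module $N_i$ is induced from the trivial $\Gamma_i$-module $\F_2[T]$. Shapiro's Lemma identifies the map $\Sha^1(K,N_2)\to\Sha^1(K,N_1)$ with the corestriction
\[\Sha^1(L_2,\F_2)^T\to\Sha^1(L_1,\F_2)^T.\]
So $\xi_1=0$ by (2), and $\Gamma$ fixes a point $u\in N_1$.

Let $u'$ be the image of $u_{v_0}$ in $N_1$. Then $u-u'$ is invariant under the linear action of $\Gamma_{v_0}$. The subgroup $\Gamma_{v_0}\cap\Gamma_0$ acts trivially on $T$, and its orbits in $\Gamma/\Gamma_1$ have even length by (1). Therefore $u-u'$ maps to $0$ in $\F_2[T]$. The image of the fixed point $u$ is thus $[t_{v_0}]$, and $\Gamma$ fixes $t_{v_0}$.
\end{proof}

\begin{thm}\label{thm neutral}
Let $K$ be a field of type (a$'$) or (b$'$). Let $Z$ be a homogeneous space of a connected algebraic $K$-group, with linear geometric stabilizer and associated extension $\E$.
\begin{itemize}
\item[(i)] If $Z(K_\Omega)^\desc\neq\emptyset$, then $\E$ splits.
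\item[(ii)] If $K$ contains all roots of unity, there is a torsor $f:W\to Z$ under a linear group $F$ such that $\E$ splits as soon as $Z(K_\Omega)^f\neq\emptyset$.
\item[(iii)] If $K$ is of type (a) or (b), one can take $F^\circ$ to be a split torus in (ii).
\end{itemize}
\end{thm}

\begin{proof}
We may assume $\Omega=X^{(1)}$. Apply Proposition \ref{prop embed} with $\bar H_0=\bar H^\un$, or with $\bar H_0=\bar H^\ssu$ in case (iii). For a family $(P_v)$ with sections $(s_v)$, call a section of $F_1^\natural$ \emph{admissible} if its restriction to each $\Gamma_v$ is $F_1(\bar K)$-conjugate to $\varphi_1\circ s_v$.

We first find a finite Galois extension $L/K$, with absolute Galois group $\Gamma_L$, such that
\begin{equation}\label{eq L}
\varphi_1(s_v(\Gamma_v\cap\Gamma_L))\text{ acts trivially on }T\text{ for all }v\in X^{(1)}.
\end{equation}
In case (i), fix $(P_v)\in Z(K_\Omega)^\desc$. It has an admissible section by \eqref{eq survive}, and we let $\Gamma_L$ be the kernel of the action of this section on $T$. In cases (ii) and (iii), the normal subgroup $\varphi_1(\bar H(\bar K))$ fixes $t_0$, so it acts trivially on $T$. Then $\E$ acts on $T$ through $\Gamma$, and we let $\Gamma_L$ be the kernel of this action. In these two cases, $L$ does not depend on $(P_v)$.

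Consider the action of $\Gamma$ on $T$ given by any admissible section. By \eqref{eq L}, its kernel contains all the conjugates of the groups $\Gamma_v\cap\Gamma_L$. Hence $\Gamma_L$ acts through the Galois group $\Pi_L$ of the maximal extension of $L$ that is totally split at all places in $X_L^{(1)}$. By Theorem \ref{thm split}(i), there are finitely many continuous homomorphisms $\Pi_L\to\sym(T)$. So there is an open normal subgroup $\Gamma_0\subset\Gamma$, depending only on $L$ and $T$, that acts trivially on $T$ through every admissible section.

Apply Proposition \ref{prop fixed} to $\Gamma_0$ and set $f:=f_\varphi$. Suppose that $(P_v)$ survives $f$, and let $\sigma$ be the section of $F^\natural$ given by \eqref{eq survive}. Its projection to $F_1^\natural$ is admissible, so both hypotheses of Proposition \ref{prop fixed} hold. This projection therefore fixes a point of $T$, and one of its conjugates is a section of $\varphi_1(\E)=\E/\bar H_0(\bar K)$. The preimage of that section in $\E$ is an extension of $\Gamma$ by $\bar H_0(\bar K)$. It splits because $\bar H_0$ is unipotent, or by Proposition \ref{prop facts}(iii) in case (iii).
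\end{proof}

\section{Local-global principle with descent obstruction}\label{sec lg}

We now pass from sections to rational points. We treat non-linear groups at the same time.

\begin{thm}\label{thm main}
Let $K$ be a field of type (a$'$) or (b$'$). Let $G$ be a connected algebraic $K$-group and set $A:=G/G_\aff$. Assume that $\Sha^1_\Omega(K,G^\sico)$ is trivial and that, for each prime $\ell$, the $\ell$-primary part of $\Sha^1_\Omega(K,A)$ has finite exponent. Let $Z$ be any homogeneous space of $G$.
\begin{itemize}
\item[(i)] If $Z(K_\Omega)^\desc\neq\emptyset$, then $Z(K)\neq\emptyset$.
\item[(ii)] If $K$ contains all roots of unity, there is a torsor $f:W\to Z$ under a linear group such that $Z(K_\Omega)^f\neq\emptyset$ implies $Z(K)\neq\emptyset$.
\item[(iii)] If $G$ is linear and $G^\sico$ satisfies weak approximation with respect to $\Omega$, then $Z(K)$ is dense in $Z(K_\Omega)^\desc$.
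\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: Changing the group.} A Levi decomposition gives a surjection
\[G_1:=G_\aff^\un\rtimes(G^\sico\times Q)\to G_\aff,\]
with $Q$ a quasi-trivial torus. Over every extension of $K$, the groups $G_1$ and $G^\sico$ have the same $H^1$. Hence $\Sha^1_\Omega(K,G_1)$ is trivial.

If $G$ is linear, set $B:=1$. Otherwise let $B$ be the neutral component of the center of $G$, so that $G=G_\aff B$ by Rosenlicht's decomposition. Then $Z$ is homogeneous under $G_1\times B$. We replace $B$ by its quotient acting faithfully on $Z$. Being central, it then acts freely.

For $n\geq1$, let $G_1\times B$ act on $Z$ through $(g,b)\mapsto(g,b^n)$. This action is transitive. Its stabilizer maps to $\bar G_1$ with finite kernel, so it is linear. Denote by $\E_n$ the associated extension. The map $(g,b)\mapsto(g,b^n)$ induces a homomorphism $\E_n\to\E_1$.\\

\emph{Step 2: Choosing $n$.} The stabilizer for $n=1$ projects onto a linear subgroup of $\bar B$, which is normalized by $\E_1$ and hence comes from a $K$-subgroup $B'\subset B$. The classes in $H^1(K,B)$ of two sections of $\E_1$ differ by an element coming from $H^1(K,B')$. Now $H^1$ of a commutative linear group has finite exponent, and $H^1(K,B)$ is torsion. So one integer $d\geq1$ kills all these classes.

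The abelian variety $B/B_\aff$ is an isogeny factor of $A$, and $H^1(K,B_\aff)$ has finite exponent. Hence each primary part of $\Sha^1_\Omega(K,B)$ has finite exponent. Choose $n$ killing the $\ell$-primary part for every $\ell$ dividing $d$.\\

\emph{Step 3: Concluding.} If $\E_n$ does not split, Theorem \ref{thm neutral} shows that $Z(K_\Omega)^\desc$ is empty, and in case (ii) it gives a torsor $f$ with $Z(K_\Omega)^f=\emptyset$. All assertions then hold.

If $\E_n$ splits, a section defines a $K$-form $H$ of the stabilizer and an isomorphism $\varphi:\E_n\to H^\natural$. Set $f:=f_\varphi$ and let $(P_v)$ survive $f$. By \eqref{eq survive}, there is a section $s$ of $\E_n$ whose restriction to $\Gamma_v$ is conjugate to $s_v$ for all $v\in\Omega$. Its class $(\xi_1,\xi)\in H^1(K,G_1)\times H^1(K,B)$ is locally trivial, so $\xi_1$ is trivial. The image of $s$ in $\E_1$ has class $(\xi_1,n\xi)$. By Step 2, the order of $n\xi$ both divides $d$ and is prime to $d$. Thus $n\xi=0$, and this section comes from a point $P\in Z(K)$. This proves (i) and (ii).

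If $G$ is linear, then $s$ itself comes from $P$, and so $P_v\in G_1(K_v)P$ for all $v\in\Omega$. As a variety, $G_1$ is the product of $G^\sico$ and a smooth rational variety. Weak approximation for $G_1$ gives (iii).
\end{proof}

\begin{cor}\label{cor main}
Let $K$ be a field of type (a) or (b), and let $Z$ be a homogeneous space of a connected linear $K$-group $G$. There is a torsor $f:W\to Z$ under a linear group whose neutral component is a split torus, such that
\[Z(\A_K)^f\neq\emptyset\ \Leftrightarrow\ Z(K)\neq\emptyset.\]
Moreover, $Z(K)$ is dense in $Z(\A_K)^\desc$ for the product topology.
\end{cor}

\begin{proof}
Replace $G$ by the group $G_1$ of the last proof. Then $H^1(K,G)$ is trivial by Proposition \ref{prop facts}(ii), so every section of $\E$ comes from a rational point. The first assertion is now Theorem \ref{thm neutral}(iii). The second follows from Theorem \ref{thm main}(iii) and Proposition \ref{prop facts}(ii).
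\end{proof}

\section{Counter-examples}\label{sec counter}

In this section, $K$ is a field of type (a) or (b). We show that Corollary \ref{cor main} fails if the torsors are required to have connected structure groups, and also if $G$ is allowed to be non-linear. In both cases the absence of an obstruction comes from the following lemma. A torsor is called \emph{constant} if it is pulled back from $K$.

\begin{lem}\label{lem no obst}
Let $Z=Z_1\leftarrow Z_2\leftarrow\cdots$ be smooth geometrically integral $K$-varieties such that $H^2(K,S)\to\varinjlim H^2(Z_n,S)$ is bijective for every $K$-torus $S$. Let $W\to Z$ be a torsor under a linear group $F$, and assume that $W/F^\circ$ becomes constant over some $Z_n$. Then, for some $n$, there is a twist of $W\times_ZZ_n$ to which all adelic points of $Z_n$, and all its $K_v$-points for $v\in\Omega_K$, can be lifted.
\end{lem}

\begin{proof}
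We may replace $Z$ by any $Z_n$, so assume that $W/F^\circ$ comes from a cocycle $\tau$ of $\Gamma$ in $F/F^\circ$. The obstruction to lifting $\tau$ to $F/F^\ssu$ lies in $H^2(K,{}_\tau F^\tor)$. It vanishes over $Z$, hence it is zero. By Proposition \ref{prop facts}(iii), $\tau$ then lifts to $F$. After twisting by a lift, $W$ is induced from an $F^\circ$-torsor. So we may assume that $F$ is connected.

It is now enough to lift $K_v$-points. Indeed, at almost all $v\in X^{(1)}$ integral points lift to integral points, by Steinberg's theorem over the residue field and Hensel's Lemma. Since the unipotent radical does not affect $H^1$ over fields, we may also assume that $F$ is reductive.

By \cite[\S3]{CT}, there is a central extension $1\to S\to F'\to F\to1$, where $S$ is a torus and $F'$ is an extension of a quasi-trivial torus $Q$ by $F^\sico$. Let $\delta$ denote the connecting maps. Increasing $n$, we may assume that $\delta[W]\in H^2(Z,S)$ comes from some $\eta\in H^2(K,S)$. The push-out of the central extension along $S\to Q$ splits. So the image of $\eta$ in $H^2(K,Q)$ vanishes over $Z$, hence it is zero.

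Consider the extension of $\Gamma$ by $F'(\bar K)$ defined by a cocycle representing $-\eta$. Its quotient by $F^\sico(\bar K)$ splits, so it splits by Proposition \ref{prop facts}(iii). A splitting is a cochain in $F'(\bar K)$ whose coboundary represents $\eta$. Thus $\eta=\delta[\sigma]$ for some $[\sigma]\in H^1(K,F)$. Finally, $\delta$ is injective on $H^1(K_v,F)$, because the inner forms of $F'$ have trivial $H^1$ over $K_v$. Hence the fiber of $W$ over every $K_v$-point has class $[\sigma]$.
\end{proof}

Recall that a finite group $J$ is \emph{superperfect} if $H_1(J,\Z)=H_2(J,\Z)=0$.

\begin{thm}\label{thm counter}
Let $K$ be any field of type (a) or (b). There is a homogeneous space $Z$ of some $\SL_{n,K}$, with finite superperfect geometric stabilizer, such that:
\begin{itemize}
\item[(i)] $Z(K_v)\neq\emptyset$ for all $v\in\Omega_K$, and $Z(\A_K)\neq\emptyset$;
\item[(ii)] $Z(K)=\emptyset$;
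\item[(iii)] $H^i(K,S)\to H^i(Z,S)$ is bijective for every $K$-torus $S$ and every $i\leq2$;
\item[(iv)] $Z(\A_K)^f=Z(\A_K)$ for every torsor $f$ under a connected linear group.
\end{itemize}
\end{thm}

The proof has 6 steps. In Steps 1--3 we construct a space $Z$ whose points correspond to homomorphisms from $\Gamma$ to a product $\Lambda_1\times\Lambda_2$, subject to ramification conditions. Step 4 produces local points. In Step 5 we show that these conditions force the inertia along a chain of curves to involve $\Lambda_1$ at one place and $\Lambda_2$ at another, with no way of passing from one factor to the other. Step 6 deals with (iii) and (iv).

\begin{proof}
\emph{Step 1: Constructing a superperfect group $J$ with a central involution $\zeta$ that is not a commutator.} We use a classical counting argument. Let $U\subset\F_2^5$ be the subspace of vectors of even weight. It is a non-trivial irreducible module for the alternating group $\mathfrak A_5$, on which the dot product is non-zero. Let $J$ be the universal central extension of the perfect group $U^m\rtimes\mathfrak A_5$. It is finite and superperfect, and it has at most $(60\cdot16^m)^2$ commutators.

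The invariant bilinear cocycle $(u,u')\mapsto(u_i\cdot u'_j)_{i<j}$ on $U^m$ defines a central extension of $U^m\rtimes\mathfrak A_5$ by $\F_2^{m(m-1)/2}$. Its kernel is generated by commutators, so it is perfect and is a quotient of $J$. Hence $J$ has at least $2^{m(m-1)/2}-1$ central involutions. For $m=20$, one of them is not a commutator.\\

\emph{Step 2: Defining $Z$.} Let $x,y\in K$ be regular parameters at a closed point $o$ of $\mathcal X$. Consider the following quaternion classes in $H^2(K,\Z/2)$:
\[\alpha_0:=(x,y),\qquad\alpha_1:=\big((x+y)(x+y^2),y\big),\qquad\alpha_2:=\big((x+y^3)(x+y^4),y\big).\]
Let $\Lambda:=\Lambda_1\times\Lambda_2$, where both factors are $\SL_2(\F_8)$. This group is superperfect, and its Sylow $2$-subgroups are elementary abelian. Let $\mathcal V$ be the set of subgroups of $\Lambda$ of order dividing $4$, other than those of order $4$ contained in $\Lambda_1$ or in $\Lambda_2$. Define the $\Lambda$-set
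\[I:=\Big(\coprod_{V\in\mathcal V}\Lambda/V\Big)\sqcup\Lambda/\Lambda_2\sqcup\Lambda/\Lambda_1.\]
For $i\in I$, set $\beta_i:=\alpha_0$, $\alpha_1$ or $\alpha_2$ according to whether $i$ is in the first, second or third part.

Let $\tilde\Gamma_i$ be a central extension of $\Gamma$ by $\Z/2$ with class $\beta_i$, chosen once for each of the three parts. Let $\mathcal J_i$ be the quotient of $J\times\tilde\Gamma_i$ obtained by identifying $\zeta$ with the generator of $\Z/2$. Let $\E$ be the semidirect product of the fiber product of the $\mathcal J_i$ over $\Gamma$ with $\Lambda$, which permutes the factors. Then $\E$ is an extension of $\Lambda\times\Gamma$ by $J^I$, and an extension of $\Gamma$ by
\[\bar H:=J^I\rtimes\Lambda.\]
The group $\bar H$ is superperfect, by the K\"unneth formula and the Hochschild-Serre spectral sequence.

Choose a representation $r:\E\to\SL_n(K)$ with open kernel that is faithful on $\bar H$. Let $\gamma\in\Gamma$ act on $\SL_{n,\bar K}/\bar H$ by $g\bar H\mapsto\gamma(g)r(e)^{-1}\bar H$, where $e\in\E$ lifts $\gamma$. Galois descent gives a homogeneous space $Z$ with associated extension $\E$. For a field $K'\supset K$ with absolute Galois group $\Gamma'$, the set $H^1(K',\SL_n)$ is trivial. So $Z(K')\neq\emptyset$ if and only if $\Gamma'\to\Gamma$ lifts to $\E$.\\

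\emph{Step 3: Two lifting criteria.} Let $\rho:\Gamma'\to\Lambda$ be a continuous homomorphism, and let $\Gamma'_i$ be the stabilizer of $i\in I$ in $\Gamma'$. We say that $\rho$ \emph{lifts} if the induced map $\Gamma'\to\Lambda\times\Gamma$ lifts to $\E$. We claim:
\begin{itemize}
\item[(1)] if $\beta_i$ vanishes on $\Gamma'_i$ for all $i$, then $\rho$ lifts;
\item[(2)] if $K'=\kappa((s))((t))$, if $\rho$ lifts and if $\beta_i\neq0$ over $K'$, then $[\Gamma':\Gamma'_i]$ is even.
\end{itemize}
For (1), replacing $J$ by $\langle\zeta\rangle$ gives a subgroup of $\E$ that is an extension of $\Lambda\times\Gamma$ by $(\Z/2)^I$. Its class in $H^2(\Gamma',(\Z/2)^I)$ vanishes by Shapiro's Lemma.

For (2), suppose that the index is odd. Then $\beta_i$ is non-zero on $\Gamma'_i\cong\hat\Z^2$, so any lifts to $\tilde\Gamma_i$ of two generators of $\Gamma'_i$ have a non-trivial commutator. But the $i$-th coordinate of a lift of $\rho$ is a homomorphism $\Gamma'_i\to\mathcal J_i$. The images of the two generators commute, so their $J$-components have commutator $\zeta$. This contradicts Step 1.\\

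\emph{Step 4: Proving (i).} We first check that, for every $v\in\Omega_K$, one of $\alpha_1,\alpha_2$ vanishes over $K_v$. If $v(x)$ is outside the closed interval with endpoints $v(y)$ and $2v(y)$, then $(x+y)(x+y^2)$ is $x^2$ or $y^3$ up to a square. Since $-1$ is a square, we get $\alpha_1=0$. Likewise, $\alpha_2=0$ if $v(x)$ is outside the interval with endpoints $3v(y)$ and $4v(y)$.

The only remaining case is $v(x)=v(y)=0$. Unramified classes are trivial by Proposition \ref{prop facts}(i). So, if neither class vanishes, we have $\bar y^a=-\bar x=\bar y^b$ in the residue field, with $a\in\{1,2\}$ and $b\in\{3,4\}$. Then $\bar y$ is a root of unity and $y$ is a square in $K_v$, a contradiction.

Suppose that $\alpha_2$ vanishes over $K_v$; the other case is symmetric. Choose a subgroup $V_1\subset\Lambda_1$ of order $4$, and consider
\[\rho:\Gamma\to\gal(K(\sqrt x,\sqrt y)/K)\cong V_1.\]
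For $V\in\mathcal V$, the group $V_1$ has no fixed point in $\Lambda/V$. So the stabilizer of a point of $\Lambda/V$ fixes one of $\sqrt x$, $\sqrt y$, $\sqrt{xy}$, and $\alpha_0$ vanishes on it. The group $V_1$ acts freely on $\Lambda/\Lambda_2$, so there the stabilizers fix $\sqrt y$ and $\alpha_1$ vanishes on them. By (1), $\rho|_{\Gamma_v}$ lifts, and $Z(K_v)\neq\emptyset$.

For almost all $v\in X^{(1)}$, the reduction of $Z$ is a homogeneous space of $\SL_n$ over a field of cohomological dimension at most $1$. It has a point by Springer's theorem (cf.~\cite[III.2.4]{Se}). Hensel's Lemma then gives $Z(\A_K)\neq\emptyset$.\\

\emph{Step 5: Proving (ii).} Suppose that some $\rho:\Gamma\to\Lambda$ lifts. Blow up the closed point of $\mathrm{Spec}\,\mathcal O_{\mathcal X,o}$, and then repeatedly blow up the nodes of the total transform of $\{xy=0\}$. This total transform remains a chain of curves. At each node, the two branches have local equations $s,t$ that form a basis of the multiplicative group generated by $x$ and $y$. After finitely many steps:
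\begin{itemize}
\item the chain contains curves $D_1$ and $D_2$ along which the valuations of $(x,y)$ are $(3,2)$ and $(7,2)$ respectively;
\item no ramification curve of $\rho$ outside the chain passes through a node.
\end{itemize}
Indeed, every pair of coprime positive integers eventually occurs, by Euclid's algorithm. As for the second point, the sum of the orders of $s$ and $t$ on a given branch drops with each blow-up, as long as that branch passes through a node.

Fix a node. The completed local ring is $\kappa[[s,t]]$, which gives an embedding of $K$ in $K':=\kappa((s))((t))$. By purity and Abhyankar's Lemma, $\rho|_{\Gamma'}$ factors through the isomorphism $\Gamma'\cong\pi_1(\kappa[[s,t]][1/st])=\hat\Z^2$, and the two standard generators map to generators of inertia groups along the two branches. Let $V$ be the Sylow $2$-subgroup of the abelian group $\rho(\Gamma')$. It is generated by the $2$-parts of these two elements, each of order at most $2$.

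Over $K'$ we have $\alpha_0=(s,t)\neq0$. If $V$ were in $\mathcal V$, the base point of $\Lambda/V$ would have an orbit of odd length, contradicting (2). So $V$ has order $4$ and lies in one factor $\Lambda_j$. Consequently the inertia groups along both branches contain an involution of $\Lambda_j$. A cyclic group has at most one involution, and $\Lambda_j$ is normal in $\Lambda$. So each of the two branches determines $j$. Since the chain is connected, $j$ is the same at all nodes.

Take a node on $D_1$, with $t$ the equation of $D_1$. Up to squares of $K'$, the elements $x+y$ and $x+y^2$ are $y$ and $x$. Hence $\alpha_1=(x,y)\neq0$ over $K'$, and (2), applied to the base point of $\Lambda/\Lambda_2$, gives $j=1$. At a node on $D_2$, the elements $x+y^3$ and $x+y^4$ are likewise $y^3$ and $x$ up to squares. Hence $\alpha_2\neq0$, and $j=2$. This contradiction proves (ii).\\

\emph{Step 6: Proving (iii) and (iv).} The variety $\SL_{n,\bar K}$ has only constant units, and its Picard and Brauer groups are trivial (cf.~\cite{Gi} for the latter). The Hochschild-Serre spectral sequence for $\SL_{n,\bar K}\to\bar Z$ gives $H^i(\bar Z,\mathbb G_{\mathrm m})=H^i(\bar H,\bar K^\times)$ for $i\leq2$. As $\bar H$ is superperfect, these groups are $\bar K^\times$, $0$ and $0$. The spectral sequence for $\bar Z\to Z$ now gives (iii). Assertion (iv) follows from Lemma \ref{lem no obst} with $Z_n=Z$.
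\end{proof}

We turn to non-linear groups, and prove that the assumption on $A$ in Theorem \ref{thm main}(ii) is necessary when $\Omega=\Omega_K$.

\begin{thm}\label{thm ab}
Let $K$ be a field of type (a) or (b), and let $A$ be an abelian variety over $K$. Assume that the $\ell$-primary part of $\Sha^1_\tot(K,A)$ is infinite for some prime $\ell$. Then there is a non-trivial $A$-torsor $Z$ such that every torsor over $Z$ under a linear group has a twist with points in all completions of $K$. If moreover $A(K_v)$ is divisible for all $v\in X^{(1)}$, then $Z(\A_K)^\desc=Z(\A_K)\neq\emptyset$.
\end{thm}

\begin{proof}
Let $U\subset X$ be a dense open subset over which $A$ has good reduction. The $\ell$-torsion of $\Sha^1_\tot(K,A)$ is a subquotient of $H^1(U,A[\ell])$, which is finite (cf.~\cite{CTH}, \cite{Iz}). Hence $\Sha^1_\tot(K,A)$ contains $\Q_\ell/\Z_\ell$. We may therefore choose classes $[Z_n]\in\Sha^1_\tot(K,A)$ with $[Z_1]\neq0$ and $n[Z_n]=[Z_{n-1}]$ for $n\geq2$. They come with morphisms $Z_n\to Z_{n-1}$ that are forms of multiplication by $n$. Set $Z:=Z_1$. We check the hypotheses of Lemma \ref{lem no obst}.

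The map $Z_n\to Z$ induces multiplication by $n!$ on geometric fundamental groups. So every finite torsor over $Z$ becomes geometrically trivial, hence constant, over some $Z_n$. For a finite Galois module $N$, we also get $\varinjlim H^j(\bar Z_n,N)=0$ for $j>0$, and hence $H^i(K,N)=\varinjlim H^i(Z_n,N)$ for all $i$.

Let $S$ be a $K$-torus. By the Kummer sequence, the cone of $R\Gamma(K,S)\to\varinjlim R\Gamma(Z_n,S)$ has uniquely divisible cohomology. Therefore the map
\[H^2(K,S)\to\varinjlim H^2(Z_n,S)\]
has a divisible kernel and a torsion-free cokernel. Its target is torsion, since the $Z_n$ are smooth, so it is surjective. Its kernel lies in $\Sha^2_\tot(K,S)$, since the $Z_n$ have points in all completions. If $L$ splits $S$, this group is killed by $[L:K]$, by Proposition \ref{prop facts}(iv) over $L$. So the kernel is trivial.

Lemma \ref{lem no obst} now gives the first assertion. If the groups $A(K_v)$ are divisible, every adelic point of $Z$ lifts to every $Z_n$, and the second assertion follows as well.
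\end{proof}

\begin{exa}\label{ex ab}
Both assumptions can be met over every field $K$ of type (a) or (b). As in \cite{CTPS}, we use a loop in the special fiber. By \cite[Rem.~4.2]{ILA}, some finite extension $L/K$ has a model $\mathcal Y$ whose special fiber $Y_0$ has a cycle in its dual graph. Covers of this graph give \'etale covers of $Y_0$, and hence of $\mathcal Y$. They split over the components of $Y_0$, and also over the other curves of $\mathcal Y$, which are strictly henselian. Every place of $L$ has its center on one of these curves. We thus get a surjection $\chi:\gal(\bar K/L)\to\hat\Z$ that is trivial on all decomposition groups.

Let $E$ be an elliptic curve over $\kappa$ that is not an isogeny factor of the Jacobian of any component of $Y_0$. Then $a\mapsto[\chi\cdot a]$ defines a homomorphism $E(\kappa)_{\mathrm{tors}}\to\Sha^1_\tot(L,E)$. Let $a$ be in its kernel. There is then a connected cyclic cover $\mathcal Y'\to\mathcal Y$ of the above kind, with generator $\tau$, and a rational map $P:\mathcal Y'\dashrightarrow E$ with $P\circ\tau=P+a$. Since $\mathcal Y'$ is regular and $E$ contains no rational curve, $P$ is a morphism. By the choice of $E$, it is constant on the special fiber, which is connected. Hence $a=0$.

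Set $A:=R_{L/K}(E_L)$. Then $\Sha^1_\tot(K,A)=\Sha^1_\tot(L,E)$ contains $(\Q/\Z)^2$. For $v\in X^{(1)}$, the group $A(K_v)=\prod_{w|v}E(L_w)$ is divisible: apply Hensel's Lemma to $L_w$, and then to its residue field, which is henselian with residue field $\kappa$.
\end{exa}

\appendix

\section{A result on totally split extensions}\label{sec appendix}

We prove here the two properties used in Section \ref{sec torsor}. For a field $L$ of type (a$'$) or (b$'$), recall that $\Pi_L$ is the Galois group of the maximal extension of $L$ that is totally split at every place in $X_L^{(1)}$.

\begin{thm}\label{thm split}
Let $L$ be a field of type (a$'$) or (b$'$).
\begin{itemize}
\item[(i)] The group $\Pi_L$ is topologically finitely generated.
\item[(ii)] There is a finite extension $L'/L$ such that, for every finite extension $L''/L'$, the corestriction $\Sha^1(L'',\Z/2)\to\Sha^1(L,\Z/2)$ is zero.
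\end{itemize}
\end{thm}

\begin{proof}
Corestriction is transitive and preserves locally trivial classes. So in (ii) it is enough to treat $L''=L'$, and we may replace $L$ by a finite extension.\\

\emph{Step 1: Proving (i) when $k$ is algebraically closed.} In case (a$'$), $\Pi_L$ is a quotient of the fundamental group of the projective curve $X_L$.

In case (b$'$), let $\mathcal Y$ be a regular projective model of $L$ whose special fiber $Y_0=\mathcal Y\smallsetminus X_L$ is a curve. A totally split Galois extension is unramified over $X_L$. Suppose that it has ramification index $e>1$ along a component of $Y_0$. Take a general closed point of this component, with regular parameters $s,t$ such that $t$ defines the component. By Abhyankar's Lemma, over the completed local ring the cover is a disjoint union of copies of the cover given by $t^{1/e}$. It is then not split at the point of $X_L$ defined by $s=0$, a contradiction. By purity, $\Pi_L$ is thus a quotient of $\pi_1(\mathcal Y)$. This group equals $\pi_1(Y_0)$ by proper base change (cf.~\cite[XII.5.9 bis]{SGA4}), so it is topologically finitely generated (cf.~\cite[X.2.9]{SGA1}).\\

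\emph{Step 2: Proving (ii) when $k$ is algebraically closed.} Set $d:=1$ in case (a$'$) and $d:=2$ in case (b$'$). The cup-product
\[H^1(X_L,\Z/2)\times H^d(X_L,\Z/2)\to H^{d+1}(X_L,\Z/2)\cong\Z/2\]
is a perfect pairing of finite groups. This is Poincar\'e duality in case (a$'$), and the Artin-Verdier duality of \cite{Iz} in case (b$'$).

Every class in $H^d(X_L,\Z/2)$ vanishes on $X_{L'}$ for some finite extension $L'/L$ (see \cite{Bh} for much more general results). This is clear for $d=1$. For $d=2$, first split the associated Brauer class, so that the class comes from a divisor by the Kummer sequence. Then adjoin square roots of uniformizers at the points of this divisor.

Choose $L'$ killing the whole group $H^d(X_L,\Z/2)$, and let $\pi:X_{L'}\to X_L$ be the corresponding finite flat map. The trace $\mathrm{Tr}:\pi_*\Z/2\to\Z/2$ (cf.~\cite[XVII.6.2.3]{SGA4}) induces the corestriction at the generic point. For $\chi\in H^1(X_{L'},\Z/2)$ and $\alpha\in H^d(X_L,\Z/2)$, the projection formula gives
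\[\mathrm{Tr}(\chi)\cup\alpha=\mathrm{Tr}(\chi\cup\pi^*\alpha)=0.\]
Hence $\mathrm{Tr}(\chi)=0$. Since $\Sha^1(L',\Z/2)\subset H^1(X_{L'},\Z/2)$, this proves (ii).\\

\emph{Step 3: The general case.} The field $\tilde L:=L\otimes_k\bar k$ has the same type as $L$, over $\bar k$. In case (b$'$), its local ring is the strict henselization $R\otimes_k\bar k$. Every place in $X_{\tilde L}^{(1)}$ lies over a place in $X_L^{(1)}$, so we have a homomorphism $\Pi_{\tilde L}\to\Pi_L$.

Fix $w\in X_L^{(1)}$. Its residue field is either finite over $k$, or the fraction field of a discrete valuation ring containing $k$ whose residue field is finite over $k$. So the algebraic closure of $k$ in $L_w$ is finite over $k$, and the decomposition group at $w$ has open image in $\gal(\bar k/k)$. The image of $\Pi_{\tilde L}$ therefore has finite index in $\Pi_L$, and (i) follows from Step 1.

For (ii), take the extension of $\tilde L$ given by Step 2. After a finite extension of $k$, we may assume that it has the form $L'\otimes_L\tilde L$ with $L'/L$ finite, and that the decomposition group at $w$ surjects onto $\gal(\bar k/k)$. Let $\chi\in\Sha^1(L',\Z/2)$. By Step 2, its corestriction to $L$ vanishes over $\tilde L$, so it is a character of $\gal(\bar k/k)$. This character is trivial at $w$, hence it is zero.
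\end{proof}

\end{document}
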